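\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\title{Non-Birkhoff billiard orbits as longest symmetric polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Oelen, Rink and Sensi for non-Birkhoff periodic orbits of prescribed period, rotation number and symmetry in $\D_n$-symmetric convex billiards. The orbit is the longest symmetric polygon with vertices on prescribed arcs of the boundary. The proof thus amounts to maximizing a function on a cube, and needs no gradient flow. It yields two distinct orbits for every $n\geq 3$. We also show that the original statement needs a correction in one case with $n=2$, where an ellipse forces more symmetry than was prescribed.
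\end{abstract}

\section{Introduction}

A billiard ball in a strictly convex planar table travels along chords and is reflected at the boundary. Its periodic orbits are the inscribed polygons of stationary perimeter, and Birkhoff \cite{Birkhoff} found such orbits for every rational rotation number by maximizing the perimeter. The impact points of these maximizers are ordered along the boundary like the orbit of a rigid rotation. Orbits with this property are called \emph{Birkhoff} orbits.

Non-Birkhoff periodic orbits need not exist, as the circle shows. For twist maps, Boyland and Hall \cite{BH} related them to the absence of invariant circles, and Angenent \cite{Angenent} constructed periodic orbits with prescribed oscillation from the gradient flow of the action. For billiards with dihedral symmetry, Oelen, Rink and Sensi \cite{ORS} found an explicit existence criterion, which is the subject of this paper. More recently, Witt \cite{Witt} used holomorphic curves to find periodic orbits with prescribed linking with two $2$-bounce orbits, without assuming or prescribing any symmetry.

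We follow the terminology of \cite{ORS}. Let $\Gamma$ be a $C^2$ simple closed curve bounding a strictly convex domain; its curvature is allowed to vanish at some points. An \emph{orbit} is a sequence $z\in\Gamma^{\Z}$ with $z_{i+1}\neq z_i$ that obeys the law of reflection. Given a $1$-periodic counterclockwise parametrization $\gamma$ of $\Gamma$, a \emph{lift} of $z$ is a real sequence $x$ with $\gamma(x_i)=z_i$ and $0<x_{i+1}-x_i<1$. If $z$ has period $p$, then $q=x_{p+i}-x_i$ is its \emph{winding number} and $q/p$ its \emph{rotation number}. Two lifts \emph{cross} where the piecewise linear interpolation of their difference changes sign. The orbit is \emph{Birkhoff} if the statement ``$z_j$ lies on the closed counterclockwise arc from $z_i$ to $z_l$'' is unaffected by adding the same integer to $i$, $j$ and $l$. Two orbits are \emph{geometrically distinct} if no substitution $i\mapsto l\pm i$ turns one into the other.

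Suppose that $\Gamma$ is invariant under the dihedral group $\D_n\subset O(2)$ of order $2n$. The \emph{spatiotemporal symmetry group} $H(z)$ consists of those $g\in\D_n$ for which there is an $l\in\Z$ with $g(z_i)=z_{l+i}$ for all $i$, or with $g(z_i)=z_{l-i}$ for all $i$. We prove the following.

\begin{theorem}\label{thm:main}
Let $1\leq m\leq n-1$ with $\gcd(m,n)=1$, and let $\Gamma$ be $\D_n$-invariant. Let $Z$ be an $n$-periodic Birkhoff orbit with rotation number $m/n$ and $H(Z)=\D_n$. Write $L$ for the length of its chords and $\kappa$ for the curvature of $\Gamma$ at its impact points. Choose a subgroup $H\subset \D_n$ of order $2N$ that contains a reflection, and an integer $s\geq2$ coprime to $N$. Put $p=sn$ and $q=sm$, and suppose that
\begin{equation}\label{eq:criterion}
\kappa L<2\sin\left(\frac{m\pi}{n}\right)\cos^2\left(\frac{N\pi}{p}\right).
\end{equation}
Then there is an orbit $z$ with the following properties.
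\begin{itemize}
\item[i)] It is non-Birkhoff, with minimal period $p$ and winding number $q$.
\item[ii)] Suitable lifts of $z$ and $Z$ cross exactly $2N$ times per period $p$.
\item[iii)] $H\subset H(z)$. Moreover, $H(z)=H$, except possibly when
\begin{equation}\label{eq:E}
n=2,\qquad H=\{\mathrm{id},\sigma\}\qquad\text{and}\qquad \sigma(Z_0)\neq Z_s. \tag{E}
\end{equation}
\end{itemize}
If $n\geq3$, there are at least two geometrically distinct orbits with these properties.
\end{theorem}

This is Theorem 10.1 of \cite{ORS}, the detailed form of their Theorem 1.1, with two differences. First, the second orbit is obtained there only for $n$ odd and $p$ even. Second, the equality $H(z)=H$ is asserted there also in case \eqref{eq:E}. In that case it is false in general, as we show in Proposition \ref{prop:ellipse}. Theorem \ref{thm:main} contains every other assertion of the original.

The proof in \cite{ORS} follows the gradient flow of the length from a perturbation of $Z$. It needs a comparison principle to confine the flow, a trapping region to keep it away from degenerate chords, and a Sturmian lemma to control the crossings of the limit. We instead prescribe the crossings from the start. The symmetry axes cut $\Gamma$ into $2n$ arcs, and we specify on which side of $Z_i$, and hence on which arc, the point $z_i$ must lie. The symmetric polygons meeting these constraints form a cube. Convexity prevents the longest one from lying on the boundary of the cube, unless it is $Z$ itself, which \eqref{eq:criterion} rules out. The period and the symmetry group can then be read off from the prescribed sides.

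We take from \cite{ORS} the class of symmetric sequences, the use of the neighboring symmetric orbit as a barrier, and the sinusoidal perturbation that leads to \eqref{eq:criterion}. The idea of extremizing under order constraints, and excluding the boundary by the twist condition, is that of Katok's proof of Birkhoff's theorem \cite{Katok}, which builds on Mather \cite{Mather}. It is also familiar from the method of lower and upper solutions. Our contribution is to apply it to a prescribed sign pattern. The proofs below rely on none of the cited results.

Section \ref{sec:recurrence} expresses the law of reflection in terms of the displacement from $Z$. Section \ref{sec:max} solves the resulting recurrence by maximization, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. Section \ref{sec:D2}, which is not needed for the proof, contains the counterexample in case \eqref{eq:E}. We close with a brief discussion in Section \ref{sec:concl}.

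\section{A recurrence relation for the displacement}\label{sec:recurrence}

In this section we choose coordinates adapted to $Z$ and record two standard facts about the length of a chord. Since $\kappa L$ is scale invariant, we may assume that $\Gamma$ has length $1$. We write
\[
\delta=\frac1{2n},\qquad \theta=\frac{m\pi}{n}.
\]

The impact points of $Z$ form a $\D_n$-invariant set with at most $n$ elements, and nontrivial rotations fix no point of $\Gamma$. So this set consists of the $n$ rotated images of $Z_0$, and some reflection fixes $Z_0$. Let $\gamma$ be the counterclockwise arclength parametrization with $\gamma(0)=Z_0$. Then $\D_n$ acts on $\Gamma$ by the maps
\begin{equation}\label{eq:action}
\gamma(x)\mapsto\gamma(j/n\pm x),\qquad j\in\Z,
\end{equation}
and the impact points are the $\gamma(j/n)$. The map $Z_i\mapsto Z_{i+1}$ preserves their cyclic order, so it advances each of them by the same number of places, namely $m$. Thus $Z_i=\gamma(X_i)$ with $X_i=mi/n$.

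We look for an orbit of the form
\begin{equation}\label{eq:z}
z_i=\gamma(X_i+u_i),\qquad |u_i|<\delta .
\end{equation}
The increments of $x=X+u$ lie strictly between $(m-1)/n$ and $(m+1)/n$, so $z_{i+1}\neq z_i$ and $x$ is a lift of $z$. By rotational symmetry, $\|z_{i+1}-z_i\|=h(u_i,u_{i+1})$, where
\[
h(a,b)=\|\gamma(m/n+b)-\gamma(a)\|,\qquad a,b\in[-\delta,\delta].
\]

\begin{lemma}\label{lem:F}
The function $h$ is $C^1$ on the closed square $[-\delta,\delta]^2$, and $F(a,b,c):=\partial_2h(a,b)+\partial_1h(b,c)$ has the following properties.
\begin{itemize}
\item[i)] The sequence \eqref{eq:z} is an orbit if and only if
\begin{equation}\label{eq:rec}
F_i(u):=F(u_{i-1},u_i,u_{i+1})=0\quad\text{for all } i\in\Z.
\end{equation}
\item[ii)] $F(a,b,c)$ is strictly increasing in $a$ and in $c$.
\item[iii)] $F(-c,-b,-a)=-F(a,b,c)$, and $F(0,0,0)=F(\delta,\delta,\delta)=0$.
\end{itemize}
\end{lemma}

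\begin{proof}
For $0<y-x<1$, let $\Theta(x,y)$ and $\Phi(x,y)$ be the angles, in $(0,\pi)$, that $\gamma(y)-\gamma(x)$ makes with $\gamma'(x)$ and $\gamma'(y)$. The partial derivatives of $\|\gamma(y)-\gamma(x)\|$ are $-\cos\Theta$ and $\cos\Phi$. Both angles tend uniformly to $0$ as $y-x\downarrow0$, and to $\pi$ as $y-x\uparrow1$. The chord length is therefore $C^1$ on the closed strip $0\leq y-x\leq1$. As $0\leq m/n+b-a\leq1$ on the square, $h$ is $C^1$, and
\[
F(a,b,c)=\cos\Phi(a-m/n,\,b)-\cos\Theta(b,\,c+m/n).
\]
This gives i). By strict convexity, a chord with one end fixed turns strictly monotonically as the other end moves. So $\Phi$ strictly decreases in $x$ and $\Theta$ strictly increases in $y$, which gives ii). The reflection $x\mapsto-x$ shows that $\Phi(x,y)=\Theta(-y,-x)$, whence the first identity in iii). Finally, for $b\in\{0,\delta\}$ the reflection $x\mapsto2b-x$ belongs to $\D_n$. It exchanges the two chords from $\gamma(b)$ to $\gamma(b\pm m/n)$, so $F(b,b,b)=0$.
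\end{proof}

\begin{lemma}\label{lem:Taylor}
As $r^2=a^2+b^2\to0$,
\[
h(a,b)=L+(b-a)\cos\theta+\frac{\sin^2\theta}{2L}(a+b)^2-\frac{\kappa\sin\theta}{2}(a^2+b^2)+o(r^2).
\]
\end{lemma}

\begin{proof}
The points $Z_0$ and $Z_1$ lie on symmetry axes, so $\Gamma$ is tangent at both to the circle through them centered at the origin. The chord $Z_0Z_1$ therefore meets $\Gamma$ at the angle $\theta$. In the positive orthonormal frame in which $Z_1-Z_0=(L,0)$, we have
\begin{align*}
\gamma'(0)&=(\cos\theta,-\sin\theta), & \gamma''(0)&=\kappa(\sin\theta,\cos\theta),\\
\gamma'(m/n)&=(\cos\theta,\sin\theta), & \gamma''(m/n)&=\kappa(-\sin\theta,\cos\theta).
\end{align*}
Hence $\gamma(m/n+b)-\gamma(a)=(L+\lambda,\mu)$, with
\[
\lambda=(b-a)\cos\theta-\tfrac12\kappa(a^2+b^2)\sin\theta+o(r^2),\qquad \mu=(a+b)\sin\theta+O(r^2).
\]
The norm of this vector is $L+\lambda+\mu^2/(2L)+O(r^3)$.
\end{proof}

\section{A constrained maximum of the length}\label{sec:max}

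We now construct a solution of \eqref{eq:rec} with the sign pattern of a sine wave. This is the heart of the proof.

\begin{proposition}\label{prop:max}
Let $k$ and $K\geq2$ be integers, and suppose that $\kappa L<2\sin\theta\cos^2(\pi/K)$. Put $I=\{j\in\Z\mid k/2<j<(k+K)/2\}$. Then \eqref{eq:rec} has a solution $u$ such that
\begin{equation}\label{eq:sym}
u_{K+i}=u_i\quad\text{and}\quad u_{k-i}=-u_i\quad\text{for all } i\in\Z,
\end{equation}
and $0<u_j<\delta$ for all $j\in I$.
\end{proposition}

\begin{proof}
Since $\kappa\geq0$, the hypothesis forces $K\geq3$, so $I$ is nonempty. Condition \eqref{eq:sym} says that $u$ is odd about both $k/2$ and $(k+K)/2$. Such a sequence is determined by its values on $I$, which are arbitrary. Furthermore,
\begin{equation}\label{eq:ends}
\text{if } j\in I \text{ has a neighbor } i=j\pm1 \text{ outside } I, \text{ then } u_i=0 \text{ or } u_i=-u_j.
\end{equation}
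Let $B\cong[0,\delta]^I$ be the cube of sequences that satisfy \eqref{eq:sym} and $0\leq u_j\leq\delta$ for $j\in I$. On $B$ we consider the length
\[
W(u)=\sum_{i=1}^K h(u_i,u_{i+1}).
\]
For $u\in B$, Lemma \ref{lem:F} iii) shows that the sequence $i\mapsto F_i(u)$ also satisfies \eqref{eq:sym}. It therefore vanishes identically as soon as it vanishes on $I$. Moreover, changing the coordinate $u_j$ changes $u_{k-j}$ by the opposite amount, so
\[
\frac{\partial W}{\partial u_j}=F_j(u)-F_{k-j}(u)=2F_j(u)\qquad (j\in I).
\]
Thus every interior critical point of $W$ solves \eqref{eq:rec}. Let $u$ maximize $W$ on $B$. It remains to show that $u$ is an interior point.

\smallskip
\emph{Step 1: $u$ is not identically zero.} Put $v_i=\sin\big(\pi(2i-k)/K\big)$. Then $v\neq0$, and $tv\in B$ for $0\leq t\leq\delta$. Since $v_{i-1}+v_{i+1}=2\cos(2\pi/K)\,v_i$, summation over a period gives
\[
\sum(v_i+v_{i+1})^2=\sum v_i(v_{i-1}+2v_i+v_{i+1})=4\cos^2(\pi/K)\sum v_i^2 .
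\]
Now apply Lemma \ref{lem:Taylor}. The linear terms telescope, and
\[
W(tv)-W(0)=\frac{t^2\sin\theta}{L}\Big(2\sin\theta\cos^2(\pi/K)-\kappa L\Big)\sum v_i^2+o(t^2).
\]
This is positive for small $t>0$, so $0$ is not a maximizer.

\smallskip
\emph{Step 2: $u_j>0$ for all $j\in I$.} Otherwise, by Step 1, some $j\in I$ with $u_j=0$ has a neighbor in $I$ at which $u$ is positive. At the other neighbor $u$ is nonnegative, by \eqref{eq:ends} and the definition of $B$. Lemma \ref{lem:F} gives $F_j(u)>F(0,0,0)=0$. Raising $u_j$ would then increase $W$, a contradiction.

\smallskip
\emph{Step 3: $u_j<\delta$ for all $j\in I$.} Otherwise, take the smallest $j\in I$ with $u_j=\delta$. Then $u_{j-1}<\delta$, by minimality or by \eqref{eq:ends}, while $u_{j+1}\leq\delta$. Lemma \ref{lem:F} gives $F_j(u)<F(\delta,\delta,\delta)=0$. Lowering $u_j$ would then increase $W$, again a contradiction.
\end{proof}

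The piecewise linear interpolation of this solution is also odd about $k/2$ and $(k+K)/2$, and is positive in between. We therefore know all of its zeros:
\begin{equation}\label{eq:zeros}
u \text{ crosses zero upward on } \tfrac k2+K\Z \text{ and downward on } \tfrac{k+K}2+K\Z, \text{ and has no other zeros.}
\end{equation}

\section{Period, symmetry and order of the maximizer}\label{sec:proof}

In this section we read off the conclusions of the main theorem from \eqref{eq:zeros}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\gcd(m,n)=1$, the maps \eqref{eq:action} can be listed as
\[
\rho_l:\gamma(x)\mapsto\gamma(X_l+x),\qquad \sigma_l:\gamma(x)\mapsto\gamma(X_l-x),\qquad l\in\Z/n\Z .
\]
They satisfy $\rho_l(Z_i)=Z_{l+i}$ and $\sigma_l(Z_i)=Z_{l-i}$. Choose an integer $k$ with $\sigma_k\in H$. The $N$ rotations in $H$ are the $\rho_l$ with $l\in(n/N)\Z$. Put $K=p/N=s(n/N)$. From $\gcd(s,N)=1$ we get
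\begin{equation}\label{eq:gcd}
\gcd(K,n)=n/N\qquad\text{and}\qquad\operatorname{lcm}(K,n)=p .
\end{equation}
In particular, $\rho_K$ and $\sigma_k$ generate $H$. By \eqref{eq:criterion}, Proposition \ref{prop:max} applies to $k$ and $K$. Let $u$ be the resulting solution and $z$ the orbit \eqref{eq:z}. By \eqref{eq:zeros}, the lifts $x=X+u$ and $X$ cross $2p/K=2N$ times per period $p$, which is ii).

The point $z_i$ lies on the open arc of length $1/n$ centered at $Z_i$. These $n$ arcs are disjoint, and $\D_n$ permutes them isometrically. Hence, for $g\in\D_n$,
\begin{equation}\label{eq:dictionary}
g(z_i)=z_j\quad\Longleftrightarrow\quad g(Z_i)=Z_j\ \text{ and }\ u_j=\det(g)\,u_i .
\end{equation}

\smallskip
\emph{Period.} By \eqref{eq:sym} and \eqref{eq:zeros}, the periods of $u$ are exactly the multiples of $K$. So \eqref{eq:dictionary}, with $g=\mathrm{id}$, shows that the minimal period of $z$ is $\operatorname{lcm}(K,n)=p$. The winding number is $x_p-x_0=q$.

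\smallskip
\emph{Order.} The sequence $d_i=u_{n+i}-u_i=x_{n+i}-x_i-m$ is periodic with mean zero. It is not identically zero, because $z$ has minimal period $p>n$. Hence it takes both signs; that is, $x$ crosses one of its integer translates. The points $z_i$ and $z_{n+i}$ lie on the same one of our $n$ arcs, and $z_{i+1}$ lies on another. So $z_{n+i}$ lies on the counterclockwise arc from $z_i$ to $z_{i+1}$ exactly when $d_i\geq0$. This holds for some $i$ and fails for others, so $z$ is non-Birkhoff. This proves i).

\smallskip
\emph{Symmetry.} By \eqref{eq:sym} and \eqref{eq:dictionary}, we have $\rho_K(z_i)=z_{K+i}$ and $\sigma_k(z_i)=z_{k-i}$. Thus $H\subset H(z)$. Suppose the inclusion is strict. As $\sigma_k\in H$, the group $H(z)$ then contains a rotation $g\notin H$, say with $g(z_i)=z_{l\pm i}$. By \eqref{eq:dictionary},
\[
g=\rho_l,\qquad Z_{l+i}=Z_{l\pm i},\qquad u_{l\pm i}=u_i\qquad\text{for all } i.
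\]
With the plus sign, $K$ would divide $l$ and $g$ would lie in $H$. So the sign is minus, and $Z_{l+1}=Z_{l-1}$ forces $n=2$. Since $g\notin H$, it follows that $N=1$, $K=2s$ and $l$ is odd. The map $t\mapsto l-t$ sends the upward zeros of $u$ to its downward zeros, so $l\equiv k+s \pmod{2s}$ by \eqref{eq:zeros}. Hence $k+s$ is odd, and $\sigma_k(Z_0)=Z_k\neq Z_s$. This is case \eqref{eq:E}, which proves iii).

\smallskip
\emph{A second orbit.} Let $n\geq3$. For $k'=k+n/N$ we also have $\sigma_{k'}\in H$, so the construction gives $u'$ and an orbit $z'$ satisfying i)--iii). Suppose that $z'_i=z_{l\pm i}$ for all $i$. Since the arcs are disjoint, $Z_i=Z_{l\pm i}$ and $u'_i=u_{l\pm i}$. As $n\geq3$, the sign is plus and $n$ divides $l$. Comparing upward zeros gives $k'/2+l\in k/2+K\Z$. By \eqref{eq:gcd}, this means that $n/(2N)$ is an integer multiple of $n/N$, which is absurd. So $z$ and $z'$ are geometrically distinct.
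\end{proof}

\section{The exceptional case in $\D_2$-symmetric billiards}\label{sec:D2}

We now show that the exception in Theorem \ref{thm:main} cannot be removed. Let $\Gamma$ be the ellipse with horizontal semi-axis $2$ and vertical semi-axis $1$, and let $Z$ be its minor axis. Take $s=2$ and $H=\{\mathrm{id},S\}$, where $S$ is the reflection in the horizontal axis. Then $n=2$, $m=N=1$ and $p=4$, and we are in case \eqref{eq:E}. Since $L=2$ and $\kappa=1/4$, inequality \eqref{eq:criterion} reads $1/2<1$ and is satisfied.

\begin{proposition}\label{prop:ellipse}
This ellipse has no orbit $z$ of minimal period $4$ with $H(z)=\{\mathrm{id},S\}$.
\end{proposition}

\begin{proof}
Suppose that $z$ is such an orbit. Write $z_i=(2\xi_i,\eta_i)$, so that $w_i=(\xi_i,\eta_i)$ is a unit vector and $\nu_i=(\xi_i/2,\eta_i)$ is normal to $\Gamma$ at $z_i$.

We first claim that $z_{i+2}\neq z_i$ for all $i$. If, say, $z_0=z_2$, then $z_1\neq z_3$. So $z_0$ is the only point visited twice per period, and $S$ must fix it: $z_0=(\pm2,0)$. At least one $z_j$ with $j\in\{1,3\}$ is off the horizontal axis. The ball retraces its path there, so the normal line at $z_j$ passes through $z_0$. But this line meets the axis at $z_j-\nu_j=(3\xi_j/2,0)\neq z_0$. The claim follows.

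Put $P_i=1-\xi_i\xi_{i+1}-\eta_i\eta_{i+1}>0$. Then $P_i=\langle\nu_i,z_i-z_{i+1}\rangle=\langle\nu_{i+1},z_{i+1}-z_i\rangle$. By the law of reflection, $J=P_i/\|z_{i+1}-z_i\|$ is therefore independent of $i$; this is the classical Joachimsthal integral. Because the $w_i$ are unit vectors,
\[
(\xi_{i+1}-\xi_i)^2=P_i(1-\xi_i\xi_{i+1}+\eta_i\eta_{i+1}),\qquad
(\eta_{i+1}-\eta_i)^2=P_i(1+\xi_i\xi_{i+1}-\eta_i\eta_{i+1}).
\]
Substituting this into $P_i^2=J^2\|z_{i+1}-z_i\|^2$ and dividing by $P_i$, we find
\[
\langle w_i,Mw_{i+1}\rangle=1-5J^2\quad\text{for all } i,\qquad\text{where } M=\operatorname{diag}(1-3J^2,\,1+3J^2).
\]
If $3J^2=1$, this says that $\eta_i\eta_{i+1}=-1/3$. Then $\eta_{i+2}=\eta_i$, and so $\xi_{i+2}=-\xi_i$ by the claim. Thus $H(z)$ contains the reflection in the vertical axis. If $3J^2\neq1$, then $M$ is invertible, and the distinct unit vectors $w_i$ and $w_{i+2}$ are both orthogonal to $M(w_{i+1}-w_{i+3})\neq0$. Then $w_{i+2}=-w_i$, and $H(z)$ contains the half-turn. Either way, $H(z)\neq\{\mathrm{id},S\}$.
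\end{proof}

\begin{remark}
Such forced symmetries of orbits in an ellipse are known. Stachel \cite[Corollary 4.3]{Stachel} shows that a periodic orbit with a hyperbola as caustic is symmetric about the minor axis if its period is divisible by $4$, and about the center or the major axis otherwise.
\end{remark}

\begin{remark}
The proof of $H(z)=H$ in \cite{ORS} argues that an additional rotation would create additional crossings. This is correct when the rotation preserves time, but for $n=2$ it may reverse time. The applications in Sections 11 and 12 of \cite{ORS} invoke their main theorem only outside case \eqref{eq:E}, so this correction does not affect them.
\end{remark}

\section{Conclusion and discussion}\label{sec:concl}

We have obtained non-Birkhoff orbits by Birkhoff's own method of maximizing the perimeter, with each vertex confined to an arc between two adjacent symmetry axes. The curvature enters only in Step 1 of Proposition \ref{prop:max}. The rest of that proof applies verbatim to any $C^1$ function $h$ with properties ii) and iii) of Lemma \ref{lem:F}. For such a generating function, a solution of \eqref{eq:rec} with the sign pattern \eqref{eq:zeros} exists as soon as some point of the cube $B$ has larger action than the zero sequence.

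\end{document}
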